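\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\remarks}{\medskip\noindent{\bf Remarks:} }

\begin{document}

\title[Birkhoff decompositions in closed form]{Birkhoff decompositions in closed form and the Baker--Campbell--Hausdorff recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which matrices of algebraic functions have a Birkhoff
(Wiener--Hopf) decomposition in closed form. To such a matrix we attach a
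finitely generated linear group, written down directly from its branches. The
factors can be expressed by quadratures and Cauchy integrals if and only if this
group is virtually solvable. A second criterion decides exactly when special
functions defined by differential equations help. For every $n\ge2$ there are
$n\times n$ decompositions that cannot be obtained from such functions together
with decompositions of smaller matrices. It follows that Spitzer's identity has
no finite non-commutative analogue and that the Baker--Campbell--Hausdorff
recursion has no finite closed form. We also show that the classical kernel of
an elastic half-plane with mixed boundary conditions cannot be factorized in
closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spitzer's identity \cite{Spitzer} solves a factorization problem by a finite
formula. If $P$ is a Rota--Baxter projector on a commutative algebra and
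$\tilde P=\mathrm{id}-P$, the two factors of $1+b$ are $\exp(P\log(1+b))$ and
$\exp(\tilde P\log(1+b))$ \cite{Baxter,Atkinson}. For the Cauchy projection this
is the formula of Wiener and Hopf.

Ebrahimi-Fard, Guo and Manchon \cite{EGM} showed that in a non-commutative
algebra one has to insert a non-linear map $\chi$, the
Baker--Campbell--Hausdorff recursion, between $P$ and the logarithm. They gave
finite formulae for $\chi$ when $P$ is multiplicative and when $P$ comes from an
involution. They also restated a problem of Barron, Huang and Lepowsky
\cite[Problem 3.2]{BHL} as that of finding a closed form for $\chi$ in general.
Infinite expansions of the factors have been obtained since, for instance in
\cite{EMP}.

For matrix functions the question is much older. Explicit factorizations are
known for triangular matrices, for the commutative class of Khrapkov and Daniele
\cite{Khrapkov,Daniele}, for matrices amenable to Hurd's method \cite{Hurd}, and
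for those which reduce to scalar problems on a Riemann surface
\cite{Zverovich,AS}. The surveys \cite{RM,KAMR} describe these classes and record
that no general method is known. Two earlier results come close to an
explanation. Shanin and Doubravsky \cite{SD} continued the factors of an
algebraic matrix analytically, and deduced criteria for commutative
factorization. Khovanskii \cite{Khovanskii} proved that a Fuchsian system, which
corresponds to a piecewise constant matrix, is solvable by generalized
quadratures exactly when its monodromy group is virtually solvable.

We settle the question for all piecewise algebraic matrices, of any size. The
answer has the form of the theorem of Abel and Galois. The branches of the matrix
generate a linear group $\cH$ over a field of algebraic functions, and the
factors can be written with quadratures and Cauchy integrals if and only if $\cH$
is virtually solvable. Differential equations help if and only if $\cH$ is
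virtually block triangular with diagonal blocks that are constant up to scalars.
A matrix involving one square root can always be factorized. With two square
roots there are $2\times2$ matrices for which neither quadratures nor
differential equations suffice.

The continuation formulae behind $\cH$ are those of \cite{Hurd,SD}. We use
Khovanskii's class of functions and his idea of a monodromy obstruction, which we
extend to Cauchy integrals and to non-constant monodromy matrices. The treatment
of differential equations adapts arguments from Picard--Vessiot theory
\cite{AM,HS} and a theorem of Cassidy \cite{Cassidy}. We prove the versions that
we need.

The paper is arranged as follows. Section~\ref{sect:setup} defines closed forms
and the group $\cH$, and states the main theorem.
Section~\ref{sect:construction} constructs the factors when the criteria hold,
and Section~\ref{sect:obstruction} proves that the criteria are necessary. The
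remaining sections contain applications: to Spitzer's identity and the map $\chi$
in Section~\ref{sect:spitzer}, to matrices of arbitrary size in
Section~\ref{sect:size}, and to elastic waves in Section~\ref{sect:elastic}.

\section{The general set up}\label{sect:setup}

\subsection{Birkhoff decompositions}

Let $A$ be a complete filtered algebra and $P$ a linear map preserving the
filtration $\{A_i\}$. Put $\BCH(x,y)=\log(e^xe^y)-x-y$. By
\cite[Section 2.1]{EGM}, the recursion
$\chi(a)=a-\BCH\big(P\chi(a),\tilde P\chi(a)\big)$ has a unique solution for
$a\in A_1$, and
\begin{equation}\label{eq:bch}
 \exp(a)=\exp\big(P\chi(a)\big)\exp\big(\tilde P\chi(a)\big).
\end{equation}
We study this decomposition for the Cauchy projection, without assuming that $a$
is small.

Let $T$ be a circle or a line in the Riemann sphere $\PP$, and let $D_+$, $D_-$
be the complementary discs. Removing from $T$ a finite non-empty set of
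\emph{nodes} leaves finitely many open arcs. If $\infty\in T$ we take it to be a
node. A \emph{kernel} $G$ assigns to each arc an $n\times n$ matrix of algebraic
functions, holomorphic and invertible along that arc. Further nodes may be added
at any time.

A \emph{sectional} function is a pair of meromorphic functions $u_\pm$ on $D_\pm$
which extend meromorphically across the arcs, have finitely many poles in
$\overline{D}_\pm$ outside the nodes, and grow at most like a power at the nodes.
A \emph{decomposition} of $G$ is a sectional $n\times n$ matrix $M$ with
$\det M_\pm\not\equiv0$ and
\begin{equation}\label{eq:jump}
 M_+=G\,M_-\qquad\text{on the arcs.}
\end{equation}
For example, Birkhoff's factorization $G=G_+z^\kappa G_-$ on the unit circle
gives $M_+=G_+z^\kappa$ and $M_-=G_-^{-1}$.

\subsection{Closed forms}

We consider analytic functions of $z$ together with all their branches. Such a
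function is an \emph{$S$-function} if there is a countable set
$\Sigma\subset\PP$, containing $\infty$, such that every branch continues
holomorphically along every path avoiding $\Sigma$. We use the following result
of Khovanskii \cite[Chapter 5]{Khovanskii}: the $S$-functions are stable under
the operations (a), (b), (c) below, under composition, and under solving linear
differential equations.

Let $\cQ$ be the smallest class that contains all single-valued $S$-functions,
in particular all meromorphic functions on $\CC$, and is stable under
\begin{enumerate}
\item[(a)] sums, products, quotients and derivatives;
\item[(b)] solving algebraic equations;
\item[(c)] primitives and exponentials;
\item[(d)] Cauchy integrals $\int_c f(s)\,ds/(s-z)$, where $c$ is an open arc of
a circle or line, $f$ is a branch holomorphic along $c$, and the integral
converges absolutely.
\end{enumerate}
The class $\cQ^\circ$ is defined in the same way, with composition of functions
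as a further operation.

A \emph{jump problem} of size $k$ consists of finitely many disjoint open arcs of
circles or lines. Each arc carries a $k\times k$ matrix $g$ of branches of
$S$-functions, holomorphic and invertible along it. A \emph{solution} is a
generically invertible matrix $\Phi$, meromorphic off the closed arcs, which
extends meromorphically across each arc from both sides and satisfies
$\Phi_+=g\Phi_-$. No growth condition is imposed. Equation \eqref{eq:jump} is a
jump problem. So is the relation satisfied by a Cauchy integral $I$ of $f$:
\begin{equation}\label{eq:cauchy}
 \Phi=\begin{pmatrix}1&I\\0&1\end{pmatrix},\qquad
 g=\begin{pmatrix}1&2\pi i f\\0&1\end{pmatrix}.
\end{equation}
For $k\ge1$, let $\cD_k$ be the smallest class containing $\cQ$ that is stable
under (a)--(d) and under
\begin{enumerate}
\item[(e)] adjoining any $S$-function which satisfies a non-trivial algebraic
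differential equation with coefficients in the class;
\item[(f)] adjoining the entries of a solution of any jump problem of size at
most $k$ whose matrices have entries in the class.
\end{enumerate}
We write $\cD=\cD_1$. This class contains the hypergeometric, Heun, Mathieu and
Painlev\'e functions, evaluated at any function of the class, and the solutions
of all linear differential equations with coefficients in the class.

\begin{lem}\label{lem:continuation}
The entries of a solution $\Phi$ of a jump problem are $S$-functions. Outside a
countable set $\Sigma$, the continuation of $\Phi$ along a path with end points
off the arcs is $a\Phi$. Here $a$ is the ordered product of the matrices
$g^{\pm1}$ met at the crossings, each continued along the rest of the path.
\end{lem}

\begin{proof}
Let $\Sigma$ contain the ends of the arcs, the poles of $\Phi$, and the
exceptional sets of the entries of the matrices $g^{\pm1}$. Cut the path into
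finitely many pieces, each lying in a small disc of one of two kinds. In the
first kind there is no arc and $\Phi$ is holomorphic. The second kind is cut in
two by one arc, and $\Phi_\pm$, $g^{\pm1}$ are holomorphic on it. There the
continuation of $\Phi_+$ is $g\Phi_-$ and that of $\Phi_-$ is $g^{-1}\Phi_+$. The
factors already acquired continue along the whole path, since it avoids $\Sigma$.
The claim follows by induction on the number of pieces.
\end{proof}

Thus all our classes consist of $S$-functions. Given finitely many
$S$-functions, we choose a common set $\Sigma$ and a base point
$z_0\in D_+\setminus\Sigma$ off all arcs involved. The group
$\Pi=\pi_1(\PP\setminus\Sigma,z_0)$ acts on the branches at $z_0$ by analytic
continuation, written $f\mapsto f^\lambda$. Any path can be moved slightly to
avoid a countable set. So $\Sigma$ may be enlarged freely, and $\Pi$ is
transitive on the branches of each function.

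\subsection{The holonomy group}

Let $K$ be a finite Galois extension of $\CC(z)$ containing all branches of the
entries of $G$, and let $\pi:X\to\PP$ be its Riemann surface. Add nodes so that
$\pi$ is unramified over the arcs. We form a bipartite graph. Its
\emph{vertices} are the components of $\pi^{-1}(D_+)$ and $\pi^{-1}(D_-)$, and
its \emph{edges} are the lifts of the arcs. Each edge joins the two components
adjacent to it. Along an edge $e$, the matrix $G\circ\pi$ is the restriction of a
matrix $G_e\in\GL_n(K)$.

Fix a vertex $v_0$ over $D_+$. The \emph{holonomy group} $\cH\subset\GL_n(K)$
consists of the products
\[
 G_{e_1}G_{e_2}^{-1}\cdots G_{e_{2l-1}}G_{e_{2l}}^{-1}
\]
over all closed edge paths $e_1,\dots,e_{2l}$ based at $v_0$. It is finitely
generated, and adding nodes does not change it.

Choose a point of $v_0$ above $z_0$, and use it to regard $K$ as a field of germs
at $z_0$. Let $N\subset\Pi$ be the subgroup of finite index that fixes $K$. Its
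elements are the loops whose lifts to $X$ are closed.

\begin{lem}\label{lem:holonomy}
There is a surjective homomorphism $\rho:N\to\cH$ such that
$M_+^\lambda=\rho(\lambda)M_+$ for every decomposition $M$. Enlarging $K$
replaces $\cH$ by a subgroup of finite index, which can be arranged to lie in any
prescribed subgroup of finite index.
\end{lem}

\begin{proof}
The lift of $\lambda\in N$ determines a closed edge path, up to homotopy in the
graph. Let $\rho(\lambda)$ be the corresponding product. Every closed edge path
occurs, because the vertices are connected open sets. The formula for
$M_+^\lambda$ is Lemma~\ref{lem:continuation}. Enlarging $K$ restricts $\rho$ to
a subgroup of finite index. Finally, $\rho$ factors through the fundamental group
of $X$ with finitely many points removed. The inverse image of a subgroup of
finite index in $\cH$ therefore defines a finite branched cover of $X$, and we
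can take the Galois closure of its function field.
\end{proof}

By this lemma the following two conditions do not depend on $K$. We write
$\bar K$ for the algebraic closure of $K$.
\begin{enumerate}
\item[(T)] A subgroup of finite index in $\cH$ is conjugate over $\bar K$ to a
group of triangular matrices. By the Lie--Kolchin theorem, this means that $\cH$
is virtually solvable.
\item[(C)] A subgroup of finite index in $\cH$ is conjugate over $\bar K$ to a
group of block triangular matrices, each diagonal block being a scalar in
$\bar K^\times$ times a matrix with entries in $\CC$.
\end{enumerate}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a decomposition of an $n\times n$ kernel $G$ with holonomy group
$\cH$.
\begin{enumerate}
\item The entries of $M$ lie in $\cQ$ if and only if they lie in $\cQ^\circ$, if
and only if {\rm(T)} holds.
\item The entries of $M$ lie in $\cD$ if and only if {\rm(C)} holds. In that case
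the only differential equations needed, besides the operations of $\cQ$, are
linear with algebraic coefficients.
\item If {\rm(C)} fails and the image of $\cH$ in $\PGL_n$ is Zariski dense, then
some entry of $M$ lies outside $\cD_{n-1}$.
\end{enumerate}
\end{thm}

\remarks The negative statements do not use the growth conditions on $M$. When
(C) fails, some entry of $M$ satisfies no algebraic differential equation over
$\CC(z)$. The theorem concerns finitely many operations, so it does not exclude
infinite series or Fredholm determinants. It makes no claim about kernels with
transcendental entries.

The classical solvable cases satisfy (T). The group $\cH$ is triangular for
triangular kernels and abelian for kernels whose branches commute. If there is
one arc and $K$ is quadratic, the graph has two edges and $\cH$ is cyclic. For
piecewise constant $G$, the group $\cH$ is the usual monodromy group. Then (C)
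always holds, and part (1) extends Khovanskii's criterion by allowing Cauchy
integrals.

\section{Construction of the factors}\label{sect:construction}

Sectional functions on $X$ are defined as on $\PP$, using the vertices, the edges
and the points above the nodes. They form a $K$-algebra. Let $\mathcal E$ be any
class containing $\cQ$ and stable under (a)--(d).

\begin{lem}\label{lem:additive}
Let $u$ be sectional on $X$. If its jump $u_+-u_-$ across each edge lies in
$\mathcal E$, then $u$ lies in $\mathcal E$ on each vertex.
\end{lem}

\begin{proof}
For $f\in K$, let $\Tr(fu)$ be the sum of $fu$ over the sheets. It is sectional
on $\PP$, with jumps in $\mathcal E$. Choose a rational function $q\ne0$ such
that $v=q\Tr(fu)$ has no pole on $T$ and tends to zero at the nodes at least
quadratically. Cauchy's formula in $D_+$ and $D_-$ shows that
\[
 v(z)-\frac1{2\pi i}\sum_c\int_c\frac{v_+(s)-v_-(s)}{s-z}\,ds
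\]
is rational, where $c$ runs over the arcs. Hence $\Tr(fu)\in\mathcal E$. If
$(f_i)$ and $(f_i^*)$ are dual bases of $K$ over $\CC(z)$ for the trace form,
then $u=\sum_i f_i^*\Tr(f_iu)$.
\end{proof}

\begin{lem}\label{lem:block}
Let each edge carry $j_e\in K^\times$ and $C_e\in\GL_m(\CC)$. There are a
sectional function $\varphi$ and a sectional matrix $\Phi$, both with sectional
inverses, such that $\varphi_+=j_e\varphi_-$ and $\Phi_+=C_e\Phi_-$. The function
$\varphi$ lies in $\cQ$, and $\Phi$ solves a linear differential system with
coefficients in $K$.
\end{lem}

\begin{proof}
Add nodes so that $j_e$ has no zero or pole on $e$. We first solve both problems
locally. Away from the edges take the identity. Near a point of an edge, take the
jump on the positive side and the identity on the negative side. At a point above
a node, choose a coordinate $t$ in which the adjacent edges are rays.

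On such a ray write $j_e=t^\mu e^{h(t)}$ with $h$ holomorphic, and let $\ell$ be
a branch of $\log t$ cut along the ray. The expression
\[
 \frac{h\ell}{2\pi i}+\mu\Big(\frac{\ell^2}{4\pi i}-\frac\ell2\Big)
\]
increases by $h+\mu\ell$ when $\ell$ increases by $2\pi i$. So its exponential,
or the inverse of that, has the jump $j_e$. The product over the rays is a local
solution of the scalar problem. For the matrix problem take $t^E$, cut along one
ray, multiplied on the left by a constant matrix in each sector. The constant
matrices produce the jumps on the other rays, and the jump on the cut determines
$e^{2\pi iE}$. These local solutions, their inverses and their derivatives grow
at most like powers, because $\operatorname{Re}(\ell^2/i)=O(|\log|t||)$.

On overlaps, two local solutions differ by an invertible holomorphic right
factor. These factors define a vector bundle on the compact surface $X$, and a
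meromorphic frame of this bundle gives a global solution. We obtain $\varphi$ and
$\Phi$, with sectional inverses and derivatives. The jumps of $\varphi'/\varphi$
are the algebraic functions $j_e'/j_e$. Hence $\varphi'/\varphi\in\cQ$ by
Lemma~\ref{lem:additive}, and $\varphi\in\cQ$ by (c). The sectional matrix
$\Phi^{-1}\Phi'$ has no jumps, so it is meromorphic on $X$.
\end{proof}

\begin{prop}\label{prop:sufficient}
If {\rm(T)} holds, the entries of $M$ lie in $\cQ$. If {\rm(C)} holds, they are
obtained by {\rm(a)--(d)} from algebraic functions and solutions of linear
differential equations with algebraic coefficients.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:holonomy} we may enlarge $K$ so that $B\cH B^{-1}$ itself has
the form described in (T) or (C), with $B\in\GL_n(K)$. We take it upper
triangular, with blocks of size one in case (T).

Choose a spanning tree of the graph. For a vertex $v$, let $W_v$ be the product
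$G_{e_1}G_{e_2}^{-1}\cdots$ along the path in the tree from $v_0$ to $v$. Define
a sectional matrix on $X$ by $\Psi=BW_v\,(M\circ\pi)$ on $v$. If an edge $e$ joins
$v$ over $D_+$ to $v'$ over $D_-$, then
\[
 \Psi_+=J_e\Psi_-,\qquad J_e=BW_vG_eW_{v'}^{-1}B^{-1}\in B\cH B^{-1}.
\]
For the $i$-th diagonal block, Lemma~\ref{lem:block} gives a sectional matrix
$\Phi_i$, with sectional inverse, whose jumps are the blocks $(J_e)_{ii}$. For a
block of size one we only need the scalar problem, so $\Phi_i\in\cQ$. Let
$\Psi_i$ be the $i$-th block row of $\Psi$. Then
\[
 (\Phi_i^{-1}\Psi_i)_+-(\Phi_i^{-1}\Psi_i)_-
 =\Phi_{i,+}^{-1}\sum_{l>i}(J_e)_{il}\,\Psi_{l,-}.
\]
Lemma~\ref{lem:additive} and descending induction on $i$ show that every
$\Psi_i$, and hence $M$, lies in the class generated by $\cQ$ and the $\Phi_i$.
The only single-valued functions used are rational.
\end{proof}

\section{Obstructions}\label{sect:obstruction}

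\subsection{Group laws}

Let $w$ be a non-trivial word in a free group. An $S$-function $f$ \emph{obeys
the law} $w$ if, for a suitable $\Sigma$ and all loops
$\lambda_1,\dots,\lambda_r$ in $\PP\setminus\Sigma$ with a common base point,
continuation along $w(\lambda_1,\dots,\lambda_r)$ fixes every branch of $f$.

Write $w'[w]$ for the word obtained by substituting copies of $w$, in disjoint
sets of letters, for the letters of $w'$. It is non-trivial. If two functions
obey $w$ and $w'$ respectively, both obey $w'[w]$. So finitely many functions
which obey laws obey a common one.

\begin{lem}\label{lem:law}
Every function in $\cQ^\circ$ obeys a law.
\end{lem}

\begin{proof}
Single-valued functions obey every law. Let $y$ be obtained by one operation from
functions obeying a common law $w$. Let $\Pi_0\subset\Pi$ be the subgroup fixing
all branches of those functions. It contains all values of $w$. It therefore
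suffices to find a word $w'$ whose values on $\Pi_0$ fix every branch of $y$,
because $y$ then obeys $w'[w]$.

For (a) and for exponentials, $\Pi_0$ acts trivially. For an algebraic equation
of degree $d$, it permutes the roots of each continued equation, and
$w'=x^{d!}$ works. On the branches of a primitive it acts by adding constants. On
the branches of a Cauchy integral of $f$ it acts, by \eqref{eq:cauchy} and
Lemma~\ref{lem:continuation}, by adding integer combinations of the branches of
$2\pi if$, and these are fixed by $\Pi_0$. In both cases the action is abelian,
and we take a commutator for $w'$.

Finally let $y=f\circ h$ with $h$ non-constant. Include in $\Sigma$ the countably
many points at which some branch of $h$ takes a value in the exceptional set of
$f$. A branch of $y$ has the form $f_1\circ h_1$, with branches $f_1$ of $f$ and
$h_1$ of $h$. Continuing $h_1$ along $\lambda\in\Pi_0$ traces a closed loop based
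at $h_1(z_0)$, and this assignment is multiplicative. So $w'=w$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (1)]
Suppose that the entries of $M$ lie in $\cQ^\circ$. They obey a common law $w$.
By Lemma~\ref{lem:holonomy}, $w(h_1,\dots,h_r)=1$ for all $h_i\in\cH$. So $\cH$
contains no non-abelian free group. By the Tits alternative \cite{Tits}, a linear
group in characteristic zero with this property is virtually solvable.
Conversely, (T) gives entries in $\cQ\subset\cQ^\circ$ by
Proposition~\ref{prop:sufficient}.
\end{proof}

\subsection{Differential equations and smaller matrices}

Monodromy alone cannot separate $M$ from solutions of differential equations,
since these may have free monodromy groups. We shall count transcendence degrees
instead.

For a linear algebraic group $B$ over $\CC$, let $J_rB$ be its group of $r$-jets.
Its points over a field $L$ are $B(L[t]/t^{r+1})$, and the kernel of $J_rB\to B$
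is unipotent. If $L$ is a differential field, the Taylor map
$f\mapsto\sum_{i\le r}f^{(i)}t^i/i!$ induces a homomorphism
$j_r:B(L)\to J_rB(L)$.

Let $S$ be a simple algebraic group of adjoint type, with Lie algebra
$\mathfrak s$. We call a subgroup $\Lambda\subset S(\bar K)$ \emph{constant} if
$\tr\Ad h\in\CC$ for all $h\in\Lambda$. Equivalently, all eigenvalues of all
$\Ad h$ lie in $\CC$. In this form the property is clearly unchanged on passing
to a subgroup of finite index. The next lemma is a form of Cassidy's theorem
\cite{Cassidy}.

\begin{lem}\label{lem:jets}
If $\Lambda\subset S(\bar K)$ is Zariski dense and not constant, then
$j_r\Lambda$ is Zariski dense in $J_rS$ for every $r$.
\end{lem}

\begin{proof}
Let $Z_r$ be the Zariski closure of $j_r\Lambda$. It maps onto $Z_{r-1}$, and
$Z_0=S$. The kernel of $J_rS\to J_{r-1}S$ is the irreducible $S$-module
$t^r\mathfrak s$. Its intersection with $Z_r$ is a submodule, so by induction it
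suffices to show that this intersection is non-zero.

If it is zero for $r=1$, then $Z_1$ is a Levi subgroup of
$J_1S=S\ltimes t\mathfrak s$, and so is conjugate to $S$. Hence the class
function $\tr\Ad$, with values in $\bar K[t]/t^2$, has no term in $t$ on $Z_1$.
On $j_1h$ that term is $(\tr\Ad h)'$. So $\Lambda$ is constant, a contradiction.

For $r\ge2$, the group $Z_r$ contains lifts of $\exp(tx)$ and $\exp(t^{r-1}y)$
for all $x,y\in\mathfrak s$. Their commutator is $\exp(t^r[x,y])$.
\end{proof}

We shall use an elementary descent principle. Let a group $N$ act on a field $L$
by $\CC$-automorphisms. An affine variety over $L$ that is stable under the
action of $N$ on coefficients is defined over the fixed field $L^N$. Indeed, the
polynomials of bounded degree in its ideal have a unique reduced echelon basis,
which must be invariant. The following lemma is the basic torsor property of
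Picard--Vessiot theory.

\begin{lem}\label{lem:torsor}
Let $F$ be an $N$-stable field with $L^N\subset F\subset L$, and let $J$ be a
linear algebraic group over $\CC$. Let $\Theta\in J(L)$ satisfy
$\Theta^\lambda=a_\lambda\Theta$ with $a_\lambda\in J(F)$ for all $\lambda\in N$.
Then the smallest $F$-closed subvariety $Z\subset J$ containing $\Theta$ equals
$\Theta Y$ for a closed subgroup $Y\subset J$. In particular, $\dim Y$ is the
transcendence degree of $F(\Theta)$ over $F$.
\end{lem}

\begin{proof}
The variety $Z^\lambda$ is the $F$-closure of $a_\lambda\Theta$, so it equals
$a_\lambda Z$. Hence $Y=\Theta^{-1}Z$ is $N$-stable and defined over
$L^N\subset F$. The set of $x\in J$ with $xY\subset Z$ is $F$-closed and contains
$\Theta$. So it contains $Z=\Theta Y$, which gives $YY\subset Y$. A closed
submonoid of an algebraic group is a subgroup.
\end{proof}

Now consider a finite construction of functions in $\cD_k$. At each step we
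adjoin a single-valued function or apply one of (a)--(f). We assume that
generators of $K$ are among the functions constructed. Let $L$ be the
differential field generated by all branches at $z_0$ of all these functions.
The group $\Pi$ acts on $L$ and commutes with the derivation.

\begin{prop}\label{prop:free}
Let $N'\subset\Pi$ fix $K$, and let $\rho':N'\to S(K)$ be a homomorphism whose
image is Zariski dense and not constant. Suppose that some $\Psi\in S(L)$
satisfies $\Psi^\lambda=\rho'(\lambda)\Psi$ for all $\lambda\in N'$. Then
$\dim S\le k^2$.
\end{prop}

\begin{proof}
Suppose that $\dim S>k^2$. Call $\Psi$ \emph{free} over a differential subfield
$F\subset L$ if, for every $r$, the point $j_r\Psi$ lies in no proper
$F$-subvariety of $J_rS$. Equivalently, the coordinates of $\Psi$ have
differential transcendence degree $\dim S$ over $F$.

Put $F_0=L^{N'}$. Let $F_i$ be the differential field generated over $F_0$ by all
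branches of the functions obtained in the first $i$ steps. These fields are
$N'$-stable and the last one is $L$. We show that $\Psi$ is free over every
$F_i$. This is a contradiction, because $\Psi\in S(L)$.

A polynomial over $F_0$ that vanishes at $j_r\Psi$ vanishes at all the points
$j_r\rho'(\lambda)\,j_r\Psi$. These are dense by Lemma~\ref{lem:jets}. So $\Psi$
is free over $F_0$.

Assume that $\Psi$ is free over $F=F_{i-1}$. Adjoining a single-valued function,
or applying (a), does not change the field. For (b), (c) and (e), every new
branch is differentially algebraic over $F$. Such an extension does not change
differential transcendence degrees \cite[Chapter II]{Kolchin}.

For (d) and (f), let $\Phi$ be the germ at $z_0$ of the solution of the jump
problem. It lies in $B(L)$, where $B$ is either the unipotent group in
\eqref{eq:cauchy} or $\GL_{k'}$ with $k'\le k$. By
Lemma~\ref{lem:continuation}, $\Phi^\lambda\in B(F)\Phi$, and $F_i$ is the union
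of the fields $F(j_s\Phi)$. Apply Lemma~\ref{lem:torsor} to
$\Theta=(j_r\Psi,j_s\Phi)$. We obtain a subgroup $Y\subset J_rS\times J_sB$. Its
first projection is onto, since $\Psi$ is free over $F$. Its second projection
$Y_2$ has dimension $\operatorname{trdeg}_FF(j_s\Phi)$.

The subgroup $Y_1=Y\cap(J_rS\times1)$ is normal in $J_rS$, and $J_rS/Y_1$ is a
quotient of $Y_2$. The image of $Y_1$ in $S$ is trivial or all of $S$. If it is
trivial, then $S$ is a quotient of $Y_2$, and hence of the image of $Y_2$ in $B$.
This is impossible, since $\dim B\le k^2<\dim S$. So $Y_1$ maps onto $S$, and
$J_rS/Y_1$ is solvable. But $J_rS$ is connected and its Lie algebra is perfect.
Hence $Y_1=J_rS$ and $Y=J_rS\times Y_2$.

Comparing dimensions, $F(j_r\Psi,j_s\Phi)$ has transcendence degree $\dim J_rS$
over $F(j_s\Phi)$. As $r$ and $s$ are arbitrary, $\Psi$ is free over $F_i$.
\end{proof}

It remains to find $S$ and $\Psi$ when (C) fails. Enlarge $K$ so that the Zariski
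closure $H$ of $\cH$ is connected. The adjoint group of $H/\mathrm{Rad}\,H$ is a
product $S_1\times\dots\times S_l$ of simple groups.

\begin{lem}\label{lem:constant}
If the image of $\cH$ in every $S_i$ is constant, then {\rm(C)} holds.
\end{lem}

\begin{proof}
Let $\Lambda$ be the image of $\cH$ in $S_i$. We follow the argument for fields
of definition in \cite{Vinberg}. By Burnside's theorem, $\Ad\Lambda$ contains a
basis of $\operatorname{End}\mathfrak s_i$. The trace form takes values in $\CC$
on $\Ad\Lambda$, so every element of $\Ad\Lambda$ has complex coordinates in this
basis. The complex span of $\Ad\Lambda$ is thus a $\CC$-form of the matrix
algebra, and is conjugate to the algebra of complex matrices. Hence $S_i$ has a
$\CC$-structure for which $\Lambda\subset S_i(\CC)$.

Take a composition series of the $H$-module $\bar K^n$. On each factor $W$, the
map $H\to\PGL(W)$ factors through $S_1\times\dots\times S_l$. Every projective
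representation of this product is defined over $\CC$ in a suitable basis. In
these bases the diagonal blocks of $\cH$ are constant up to scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (2) and (3)]
Sufficiency in (2) is Proposition~\ref{prop:sufficient}. Suppose that (C) fails
and that the entries of $M$ lie in $\cD_k$. By Lemma~\ref{lem:constant} there is
a simple adjoint quotient $q:H\to S$ such that $q(\cH)$ is not constant. We may
take $S$ to be defined over $\CC$ and enlarge $K$ so that $q$ is defined over
$K$. Form $L$ from a construction of $K$ and of the entries of $M_+$.

The coset $HM_+\subset\GL_n$ is $N$-stable by Lemma~\ref{lem:holonomy}, so it is
defined over $L^N$. It therefore has a point $M_0$ over a finite extension of
$L^N$. Add the entries of $M_0$ to the construction by (b), enlarging $\Sigma$
and moving $z_0$ slightly if necessary. A subgroup $N'$ of finite index in $N$
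fixes $M_0$. Then $\Psi=q(M_+M_0^{-1})$ lies in $S(L)$ and satisfies
\[
 \Psi^\lambda=q(\rho(\lambda))\,\Psi,\qquad\lambda\in N'.
\]
The group $q(\rho(N'))$ has finite index in $q(\cH)$, so it is dense and not
constant. Proposition~\ref{prop:free} gives $\dim S\le k^2$.

Since $\dim S\ge3$, the case $k=1$ is impossible, which proves (2). In (3) we
have $S=\PGL_n$ and $\dim S=n^2-1>(n-1)^2$.
\end{proof}

\section{Spitzer's identity and formal exponentials}\label{sect:spitzer}

For $2\times2$ kernels the theorem takes a concrete form.

\begin{cor}\label{cor:two}
Let $n=2$.
\begin{enumerate}
\item The entries of $M$ lie in $\cQ$ if and only if $\cH$ is finite modulo
scalars or preserves a line or a pair of lines in $\bar K^2$.
\item Otherwise they lie in $\cD$ if and only if $(\tr h)^2/\det h$ is constant
for all $h\in\cH$.
\item If $\cH$ contains two elements with non-constant eigenvalue ratios and
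without a common eigenvector, then the entries of $M$ do not all lie in
$\cQ^\circ$, nor all in $\cD$.
\end{enumerate}
\end{cor}

\begin{proof}
A proper algebraic subgroup of $\PGL_2$ is finite or preserves a line or a pair
of lines, and each of these is virtually solvable. This gives (1). Part (2)
follows from Lemma~\ref{lem:constant} and the identity
$\tr\Ad h=(\tr h)^2/\det h-1$. In (3), all powers of the two elements have the
same eigenlines as the elements themselves, and have non-constant eigenvalue
ratios. So both (T) and (C) fail.
\end{proof}

We apply this in Spitzer's original setting. For a random walk driven by a finite
Markov chain, with matrix generating function $F(z)$ for one step, the ladder
epochs and heights are described by the factors of $1-sF(z)$ on the unit circle
\cite{Miller}. Take two states. At each time, with probability $\frac12$ the
state changes and the walker stays put. Otherwise the walker makes a step with
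generating function
\[
 \alpha=(3-z-z^{-1})^{-1/2}\qquad\text{or}\qquad
 \beta=\sqrt2\,(4-z-z^{-1})^{-1/2},
\]
according to the state. Thus
$F=\frac12\left(\begin{smallmatrix}\alpha&1\\1&\beta\end{smallmatrix}\right)$.

\begin{prop}\label{prop:walk}
For $0<|s|<1$, the kernel $G=1-sF$ has no decomposition with entries in
$\cQ^\circ$, and none with entries in $\cD$.
\end{prop}

\begin{proof}
Take $K=\CC(z,\alpha,\beta)$. Each of the discs $D_\pm$ contains a branch point
of $\alpha$ alone and one of $\beta$ alone. So the graph has two vertices and
four edges, with matrices
\[
 G_{\epsilon\delta}=\begin{pmatrix}A_\epsilon&p\\p&B_\delta\end{pmatrix},\qquad
 A_\pm=1\mp\frac{s\alpha}2,\quad B_\pm=1\mp\frac{s\beta}2,\quad p=-\frac s2.
\]
The element $h=G_{++}G_{-+}^{-1}$ fixes the vector $(p,B_+)$ and multiplies
$(1,0)$ by $\det h$. The element $h'=G_{++}G_{+-}^{-1}$ fixes $(A_+,p)$ and
multiplies $(0,1)$ by $\det h'$. These four vectors span distinct lines.

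The function $\det h=(A_+B_+-p^2)/(A_-B_+-p^2)$ equals $1$ above $z=0$. It equals
$-1$ at the poles of $\alpha$, where $B_+=1\pm s/\sqrt2\ne0$. Likewise $\det h'$
equals $1$ above $z=0$ and $-1$ at the poles of $\beta$, where
$A_+=1\pm is/2\ne0$. Corollary~\ref{cor:two}(3) applies.
\end{proof}

By a \emph{finite formula} in $a\in A_1$ we mean an expression built from $1$ and
$a$ by finitely many linear combinations, products, applications of $P$,
exponentials of elements of $A_1$, and logarithms and inverses of elements of
$1+A_1$. This allows any number of uses of $\BCH$. Spitzer's identity and the
closed forms for $\chi$ in \cite{EGM} are finite formulae. In this sense the
problem of \cite{BHL}, as restated in \cite[Section 4]{EGM}, has a negative
answer.

\begin{thm}\label{thm:chi}
There is a complete filtered algebra of $2\times2$ matrices, with an idempotent
Rota--Baxter operator $P$, in which neither $\chi(a)$ nor $\exp(P\chi(a))$ is
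given by a finite formula.
\end{thm}

\begin{proof}
Let $\mathcal W$ be the Banach algebra of Laurent series $\sum c_jz^j$ with
$\sum|c_j|2^{|j|}<\infty$. It contains $\alpha$ and $\beta$. Let $P$ keep the
terms with $j\ge0$. Put $A=M_2(\mathcal W)[[s]]$ and $a=\log(1-sF)$. A finite
formula for $\chi(a)$ gives one for $E=\exp(P\chi(a))$, so suppose that $E$ is
given by a finite formula.

By induction on the formula, every subexpression converges in $M_2(\mathcal W)$
for small $|s|$. Fix such an $s\ne0$. Each subexpression then has entries in
$\cQ$. Indeed, $P$ is a Cauchy integral over the unit circle, and the exponential
and logarithm of a matrix are rational expressions in its entries, its
eigenvalues and their exponentials or logarithms.

The images of $P$ and $\tilde P$ are closed subalgebras. By \eqref{eq:bch}, $E$
is therefore holomorphic in $|z|<2$, and $E^{-1}(1-sF)$ is holomorphic in
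$|z|>\frac12$ and equal to $1$ at infinity. So $M_+=E$ and $M_-=(1-sF)^{-1}E$
form a decomposition with entries in $\cQ$. This contradicts
Proposition~\ref{prop:walk}.
\end{proof}

\section{Matrices of arbitrary size}\label{sect:size}

Each size of matrix presents a new problem, which cannot be reduced to the
smaller ones. Let $e_{ij}$ be the matrix units. For $1\le i<n$ put
$E_{2i-1}(x)=1+xe_{i,i+1}$ and $E_{2i}(x)=1+xe_{i+1,i}$. Let
$\alpha_l=(l+2-z-z^{-1})^{1/2}$.

\begin{thm}
For every $n\ge2$, the Birkhoff factors of
\[
 G=E_1(\alpha_1)E_2(\alpha_2)\cdots E_{2n-2}(\alpha_{2n-2})
\]
on the unit circle do not lie in $\cD_{n-1}$.
\end{thm}

\begin{proof}
Each disc contains, for every $l$, a branch point of $\alpha_l$ alone. So the
graph has two vertices, and its edges correspond to the choices of signs of the
$\alpha_l$. Changing the sign of $\alpha_l$ gives the element
\[
 h_l=Q_lE_l(2\alpha_l)Q_l^{-1}\in\cH,\qquad
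 Q_l=E_1(\alpha_1)\cdots E_{l-1}(\alpha_{l-1}).
\]
The powers of $h_l$ are Zariski dense in $Q_lE_l(\bar K)Q_l^{-1}$. By induction
on $l$, the closure of $\cH$ contains $Q_l$ and $E_l(\bar K)$. So this closure is
$\mathrm{SL}_n$.

If (C) held, there would be a single block. Since the determinants are $1$, all
eigenvalues of elements of $\cH$ would be constant. But $h_1h_2$ is conjugate to
$E_1(2\alpha_1)E_2(2\alpha_2)$, whose trace is $n+4\alpha_1\alpha_2$. So (C)
fails, and Theorem~\ref{thm:main}(3) applies.
\end{proof}

\section{Elastic waves}\label{sect:elastic}

Consider time-harmonic plane waves in an isotropic elastic half-plane, with one
half of the boundary clamped and the other half free of traction. This standard
problem leads to a $2\times2$ kernel, which Abrahams \cite{Abrahams} factorized
approximately in the absence of an exact method. We recall the kernel.

Let $k_p\ne k_s$ be the compressional and shear wave numbers, with positive
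imaginary parts as usual. For a real Fourier variable $z$ put
\[
 a=\sqrt{z^2-k_p^2},\qquad b=\sqrt{z^2-k_s^2},\qquad q=2z^2-k_s^2.
\]
The amplitudes of the compressional and shear potentials are mapped to the
boundary displacement and to the boundary traction, divided by the shear modulus,
by the matrices
\[
 U=\begin{pmatrix}iz&-b\\-a&-iz\end{pmatrix},\qquad
 V=\begin{pmatrix}-2iza&q\\q&2izb\end{pmatrix}.
\]
The kernel on the real line is therefore
\begin{equation}\label{eq:elastic}
 G=VU^{-1}=\frac1{z^2-ab}
 \begin{pmatrix}-k_s^2a&iz(q-2ab)\\-iz(q-2ab)&-k_s^2b\end{pmatrix}.
\end{equation}

\begin{thm}
The kernel \eqref{eq:elastic} has no decomposition with entries in $\cQ^\circ$,
and none with entries in $\cD$, whatever growth is allowed at infinity.
\end{thm}

\begin{proof}
Take $K=\CC(z,a,b)$. Each half-plane contains one branch point of $a$ and one of
$b$. So the graph has two vertices and four edges, with matrices
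$G_{\epsilon\delta}$ obtained by replacing $(a,b)$ by $(\epsilon a,\delta b)$.
Fix square roots of $a$ and $b$ in $\bar K$, and put
\[
 \Delta=\operatorname{diag}(a^{-1/2},b^{-1/2}),\qquad
 x=\frac{z(q-2ab)}{k_s^2a^{1/2}b^{1/2}},\qquad
 y=\frac{z(q+2ab)}{k_s^2a^{1/2}b^{1/2}}.
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Up to scalar factors,
\[
 \Delta G_{\pm\pm}\Delta=\pm1+x\sigma_2,\qquad
 \Delta G_{\pm\mp}\Delta=\pm\sigma_3+y\sigma_2.
\]
Hence, again up to scalar factors,
\[
 \Delta G_{++}G_{--}^{-1}\Delta^{-1}=(1+x\sigma_2)^2,\qquad
 \Delta G_{+-}G_{-+}^{-1}\Delta^{-1}=(1+iy\sigma_1)^2.
\]
The functions $x$ and $y$ vanish at $z=0$. They do not vanish identically, since
$ab$ is not rational. So the eigenvalue ratios $\big(\frac{1+x}{1-x}\big)^2$ and
$\big(\frac{1+iy}{1-iy}\big)^2$ are not constant. The eigenlines are those of
$\sigma_2$ and of $\sigma_1$, which have none in common.
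Corollary~\ref{cor:two}(3) applies, and its proof uses no growth condition.
\end{proof}

\end{document}
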